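\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Oh}{\mathcal O}
\newcommand{\adj}{\mathcal J}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fM}{\mathfrak M}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\para}[1]{\medskip\noindent{\bf (#1)}\quad}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\begin{document}

\title{Undecidability of the recognition problem for multiplier ideals in regular local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every complete ideal in the local ring of a smooth complex surface is a multiplier ideal. We prove that in dimension eleven or more no algorithm can decide whether a given complete ideal is a multiplier ideal. The main step transfers the corresponding problem on a normal singularity to a regular ring.
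\end{abstract}

\section{Introduction}

The multiplier ideals $\adj(I^c)$ of an ideal $I$ in a regular ring are integrally closed, or complete. Lipman and Watanabe \cite{LW} asked how special they are among complete ideals. They proved, as did Favre and Jonsson \cite{FJ}, that at a point of a smooth complex surface every nonzero complete ideal is a multiplier ideal. Hyry, Nakamura and Ojala \cite{HNO} gave a numerical criterion, in dimension two, for the parameter $c$ to be realizable as an integer. Tucker \cite{T} extended the first result to log terminal surfaces. In dimension $n\ge3$ there are obstructions. Lazarsfeld and Lee \cite{LL} showed that for $p\ge1$ no minimal $p$-th syzygy of a multiplier ideal vanishes modulo $\mathfrak m^{n+1-p}$ (see \cite{LLS} for singular varieties). This left the problem of finding a condition which is both necessary and sufficient.

Our aim is to show that no effective condition of this kind exists. Theorem~\ref{main} says that for each $n\ge11$ it is undecidable whether a complete ideal of $\C[x_1,\ldots,x_n]$, given by generators with rational coefficients, is a multiplier ideal. The same holds in the local ring at the origin. Thus no effective list of obstructions, finite or infinite, detects all the complete ideals which are not multiplier ideals (Corollary~\ref{tests}). In contrast, $\adj(I^c)$ can be computed from $I$ and $c$ (see \cite{Sh}).

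The difficulty is that a multiplier ideal usually has many unrelated presentations $\adj(I^c)$, and all of them must be controlled. We do this in Theorem~\ref{transfer}. To a sheaf $\fa$ of top differential forms on a normal projective variety of dimension $e$ we attach an ideal $J$ in $e+2$ variables. Presentations of $\fa$ lift to presentations of $J$, and every presentation of $J$ produces a local presentation of $\fa$. The key Lemma~\ref{descent} is a form of subadjunction. It is modelled on Kawamata's positivity theorem for weighted points on a line \cite{K}, and on the use of clusters of roots by Phong, Stein and Sturm \cite{PSS}.

In the last section we construct nine-dimensional singularities on which the existence of a presentation encodes a given Diophantine equation (Theorem~\ref{examples}). The integers enter through the infinitely many $(-1)$-curves of a rational elliptic surface. The use of split bundles to exploit cones of divisors goes back to Cutkosky \cite{C}, and our encoding of polynomial inequalities is in the spirit of Mn\"ev's universality theorem \cite{Mn}.

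The ideals we obtain are weighted homogeneous of height two. We do not settle the problem for $3\le n\le10$, for $\mathfrak m$-primary ideals, or for a fixed parameter $c$.

Throughout, varieties are irreducible and complex, and $\#S$ is the cardinality of a set $S$.

\section{Preliminaries}

We collect here the notation and the standard facts to be used. The general reference is \cite[Chapter 9]{Laz}.

\para{2.1}
Let $K$ be a function field. A {\it valuation\/} of $K$ will always mean a positive rational multiple of $\ord_E$, where $E$ is a prime divisor on a smooth model. Its restriction to a function subfield is again a valuation or is trivial. A {\it form\/} is a rational differential form of top degree. For a form $\eta$ we set
$$A_\eta(c\ord_E)=c\,(\ord_E(\eta)+1).$$
Then $A_{f\eta}(v)=v(f)+A_\eta(v)$. By the ramification formula, $A_\eta(v)$ does not change when $\eta$ is pulled back, and $v$ is extended, to a finite extension of $K$.

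Let $D$ be a reduced simple normal crossing divisor on a smooth model $Y$, and let $v$ have a center on $Y$. We write $A_{Y,D}(v)=A_\eta(v)$, where $\eta$ generates $\omega_Y(D)$ at the center. This number is nonnegative. It vanishes exactly when $v$ is monomial with respect to $D$, and then the center is a stratum of $D$.

\para{2.2}
Let $w$ be a valuation of $K$, let $a\in K$ and $s\in\Q$. We denote by $[w,a,s]$ the valuation of $K(y)$ given by $\sum c_i(y-a)^i\mapsto\min_i(w(c_i)+is)$. If $v$ is any valuation of $K(y)$ extending $w$, then
$$A_{\eta\wedge dy}(v)\ge A_\eta(w)+v(y-a),$$
with equality for $v=[w,a,s]$. This follows from (2.1), applied on $Y\times\mathbb P^1$ with the coordinate $y-a$.

\para{2.3}
Let $W$ be a normal variety or a localization of one, and let $\Psi$ be a $\Q$-Cartier divisor on a proper birational model of $W$. Consider the sheaf whose sections over an open set are the forms with $A_\eta(v)>v(\Psi)$ for all $v$ centered on that set. It equals $\mu_*\omega_Y(-\lfloor\Psi\rfloor)$ for any log resolution $\mu\colon Y\to W$ of $\Psi$. So it suffices to test the prime divisors of $Y$, and the sheaf is unchanged if a sufficiently small multiple of an effective divisor is added to $\Psi$.

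Let $\ff$ be a nonempty finite set of nonzero rational functions, put $v(\ff)=\min_{f\in\ff}v(f)$, and let $c>0$ be rational. When $v(\Psi)=c\,v(\ff)$ for all $v$, we denote the sheaf by $\adj_W(\ff^c)$ and call it a {\it multiplier module}. Taking powers of the functions, we can always assume that $c=1/m$. The order of $\adj_W(\ff^c)$ along a prime divisor $\Gamma\subset W$ is $\lfloor c\ord_\Gamma(\ff)\rfloor$. If $W$ is smooth and $\ff$ generates an ideal $I$, then $\adj_W(\ff^c)=\adj(I^c)\omega_W$.

\para{2.4}
The following facts on smooth affine varieties come from \cite[Sections 9.2 and 9.5]{Laz}.
\begin{enumerate}
\item[(a)] Every multiplier ideal has the form $\adj(\Phi^{1/m})$ for a regular function $\Phi$.
\item[(b)] We have $v(\adj(\Phi^{1/m}))\le v(\Phi)/m$ for all $v$ centered on the variety. Indeed, $\Phi\in\adj(\Phi^{1/m})^m$ by subadditivity.
\item[(c)] Multiplier ideals commute with restriction to a general fiber of a smooth morphism.
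\item[(d)] Let $E\subset Y$ be a smooth divisor and $\Phi$ a regular function. If $\Phi|_E$ has multiplicity at most $\mu$ at every point, then $v(\Phi)\le\mu A_{Y,E}(v)$ for all $v$ centered on $E$. This is inversion of adjunction, the log canonical threshold of $\Phi|_E$ being at least $1/\mu$.
\end{enumerate}

\para{2.5}
A nonzero polynomial of degree $\delta$ in $n$ variables has multiplicity at most $\delta/s$ at some point of $\{1,\ldots,s\}^n$ (see \cite[Section 2]{DKSS}).

\para{2.6}
Inputs and outputs of algorithms are defined over $\Q$. We freely use that normalizations, integral closures of ideals, log resolutions, direct images and modules of sections can be computed. Each general choice made in a construction below is subject to a decidable open condition, and can be made by search. By the negative solution of Hilbert's tenth problem \cite{Ma}, and a shift of the variables, no algorithm decides whether a polynomial with integer coefficients has a zero in integers $\ge4$.

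\section{Main results}

We begin by lifting multiplier modules from a hypersurface. The proof uses the adjoint ideal sequence of \cite[Section 9.3.E]{Laz}.

\begin{lemma}\label{lift}
Let $R=\C[x_1,\ldots,x_n]$, and let $G\in R$ define a reduced hypersurface $C$. Let $C_j$ be the components of its normalization, and let $\theta$ be the residue of $dx/G$. Suppose that $\fM=\bigoplus_j\adj_{C_j}(\ff_j^c)$, where $\ff_j$ consists of regular functions. Then $\{F\in R\mid F\theta\in\fM\}$ is a multiplier ideal.
\end{lemma}

\begin{proof}
Choose $\gamma\in R$ in the conductor, vanishing on the singular locus of $C$ but on no component of $C$. By (2.3), $\fM$ does not change if we replace each $f\in\ff_j$ by $\gamma^2f^r$, and $c$ by $c/r$, with $r$ large. We can thus assume that there is an ideal $I\subset R$, vanishing on the singular locus, with $I\Oh_{C_j}=(\ff_j)$ for all $j$.

Let $\mu\colon X\to\Spec R$ be a log resolution of $GI$ which is an isomorphism outside $V(I)$ and on which the strict transform $C'$ of $C$ is smooth. Write $I\Oh_X=\Oh_X(-Z)$, and define an ideal $J_1$ by
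$$J_1\,dx=\Gamma(X,\omega_X(C'-\mu^*C-\lfloor cZ\rfloor)).$$
Local vanishing \cite[Theorem 9.4.1]{Laz} gives $H^1(X,\omega_X(-\mu^*C-\lfloor cZ\rfloor))=0$. Hence $J_1\theta=\fM$, and the ideal in question is $(G)+J_1$.

For large $r$ put $\epsilon=c/r$ and $J=\adj\bigl(G^{1-\epsilon}((G)+I^r)^{2\epsilon}\bigr)$. This is the multiplier ideal of a rational power of a single ideal, whose value at $v$ is
$$\varphi(v)=(1-\epsilon)v(G)+2\epsilon\min\{v(G),rv(I)\}.$$
As $\varphi(v)\le(1+\epsilon)v(G)$, we have $J\supset\adj(G^{1+\epsilon})=(G)$. For $0<t<1$ we also have $\varphi(v)\le(1-\epsilon t)v(G)+(1+t)c\,v(I)$. Taking $t$ small and rounding down on $X$ gives $J\supset J_1$.

Conversely, let $F\in J$. The form $F\theta$ is regular on $C'$ outside $Z$. Let $\Gamma$ be a component of $C'\cap E$, where $E$ is a component of $Z$. As $r$ is large, there is a monomial valuation $v$ at the generic point of $\Gamma$ with $v(E)=1$ and $v(G)=rv(I)$. It satisfies
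$$\varphi(v)=v(G)+c\ord_\Gamma(I|_{C'}),\qquad A_{dx}(v)=v(G)+A_\theta(\ord_\Gamma),$$
and $v(F)\le\ord_\Gamma(F|_{C'})$. So $v(F)+A_{dx}(v)>\varphi(v)$ gives $A_{F\theta}(\ord_\Gamma)>c\ord_\Gamma(I|_{C'})$. Thus $F\theta\in\fM$.
\end{proof}

The next lemma is a converse, valid when the order of the given presentation is not much larger than that of the hypersurface. We write $x=(x_1,\ldots,x_e)$, and $\Oh$ for the localization of $\C[x,y]$ at the origin.

\begin{lemma}\label{descent}
Let $g,\Phi\in\C[x,y]$ be monic in $y$, with $g$ irreducible and $d=\ord_y g(0,y)\ge1$. Let $W$ be the normalization of $\Spec\Oh/(g)$, and put $J=\adj(\Phi^{1/m})\Oh$. Suppose that $0\ne h\in\C[x]$ and positive integers $k,N$ satisfy the following conditions:
\begin{enumerate}
\item[$(1)$] $\partial g/\partial y$ divides $h^{k-1}$ on $W$;
\item[$(2)$] $g\in J\subset(g,h^N)$ and $h\in\sqrt J$, where $N\ge4kd(d+1)$;
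\item[$(3)$] $\ord_y\Phi(0,y)<(d+\frac12)m$.
\end{enumerate}
Then $(J/(g))\,dx$ is a multiplier module on $W$.
\end{lemma}

\begin{proof}
Let $K=\C(x,y_0)$ be the function field of $W$, where $y_0$ is the class of $y$. Let $L\supset K$ be the splitting field of $g\Phi$ over $\C(x)$. Denote the roots of $g$ by $y_j$, and those of $\Phi$, with multiplicities, by $r_1,\ldots,r_n$. Let $\mathcal V$ be the set of valuations of $L$ centered on $W$. For $w\in\mathcal V$ write $\rho=\rho(w)=kw(h)$.

The ideal $J$ is defined by the inequalities
\begin{equation}\label{member}
v(F)+A_{dx\wedge dy}(v)>v(\Phi)/m
\end{equation}
for finitely many valuations $v$ centered on $\Spec\Oh$. We call these the defining valuations. We can assume that they satisfy $v(J)>0$, and so $v(h)>0$. Fix an integer $l\ge k$ such that $v(y-a)\le lv(h)$ for all their extensions to $L(y)$ and all roots $a$ of $g\Phi$. For $a\in\{y_0,r_1,\ldots,r_n\}$ and $w\in\mathcal V$ set
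\begin{align*}
H_a(w)&=\max_{\rho\le s\le lw(h)}\Bigl(\sum_{i=1}^n\min\{s,w(a-r_i)\}-ms\Bigr),\\
\psi(w)&=\max\{H_a(w)\mid w(a-y_0)\ge\rho\}.
\end{align*}
The sum over $i$ is $[w,a,s](\Phi)$. Note that $\psi(w)=0$ if $w(h)=0$. We will show that
$$\fM=\{f\,dx\mid f\in K,\ A_{f\,dx}(w)>\psi(w)/m\text{ for all }w\in\mathcal V\}$$
is a multiplier module, and that it equals $(J/(g))\,dx$.

\step{Step 1: counting roots.}
Let $w\in\mathcal V$ with $w(h)>0$, and put
$$S=\{i\mid w(r_i-y_0)\ge\rho\},\qquad S'=\{i\mid w(r_i-y_0)\ge2\rho\}.$$
We claim that $\#S<2m$ and $\#(S\setminus S')<m$.

In the integral closure of $\C[x]$ in $L$, choose a maximal ideal $\mathfrak n$ containing $x_1,\ldots,x_e,y_0$ and the center of $w$. It contains exactly $d$ roots of $g$, and fewer than $(d+\frac12)m$ roots of $\Phi$. Let $y_j\in\mathfrak n$. Condition (1), applied to the conjugate $y_j$ of $y_0$, gives
\begin{equation}\label{apart}
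\sum_{i\ne j}w(y_j-y_i)<\rho .
\end{equation}
Let $n_j$ be the number of $i$ with $w(r_i-y_j)\ge2\rho$. The valuation $v=[w,y_j,Nw(h)]$ is centered on $\Spec\Oh$, and $v(J)\ge Nw(h)$ by (2). From (2.4)(b) we obtain
$$mNw(h)\le v(\Phi)<n_jNw(h)+2\rho(d+1)m .$$
Hence $n_j>m(1-1/(2d))$. By \eqref{apart} the sets $\{i\mid w(r_i-y_j)\ge\rho\}$, for the $d$ roots $y_j\in\mathfrak n$, are disjoint. All the corresponding $r_i$ lie in $\mathfrak n$. Subtracting $d-1$, respectively $d$, of the numbers $n_j$ from $(d+\frac12)m$ proves the claim.

\step{Step 2: a function computing $\psi$.}
Fix $w_0\in\mathcal V$ with $w_0(h)>0$, and let $S,S'$ be its sets from Step 1. We construct $\xi\in L^\times$ such that $\psi(w_0)=w_0(\xi)$ and
\begin{equation}\label{upper}
\psi(w)\le w(\xi)\quad\text{whenever }w(r_i-y_0)<\rho(w)\text{ for all }i\notin S.
\end{equation}
Write $\#S=m+p$, so that $p<m$, and put $\xi_0=\prod_{i\notin S}(r_i-y_0)$. For $w$ as in \eqref{upper} and $w(a-y_0)\ge\rho$, the indices outside $S$ contribute exactly $w(\xi_0)$ to the sum in $H_a(w)$. If $p\le0$, we can therefore take $\xi=\xi_0h^{kp}$. Equality for $w_0$ is attained at $a=y_0$ and $s=\rho$.

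Suppose that $p>0$. For $\rho(w_0)\le s\le lw_0(h)$, the relation $w_0(r_i-r_j)\ge s$ divides $S$ into {\it clusters of level\/} $s$. These partitions are nested. So we can number $S$ as $\{1,\ldots,m+p\}$ in such a way that every cluster is an interval. For $1\le i\le p$, let $\delta_i$ be one of the elements $r_i-r_{i+m}$ and $h^l$ on which $w_0$ is smallest. Set $\xi=\xi_0\delta_1\cdots\delta_p$. For $s\le lw(h)$ the ultrametric inequality gives
$$\min\{s,w(a-r_i)\}+\min\{s,w(a-r_{i+m})\}\le s+w(\delta_i).$$
The $p$ pairs are disjoint, and each of the other $m-p$ indices in $S$ contributes at most $s$. This proves \eqref{upper}.

At each level at most one cluster has more than $m$ elements. Let $s_0$ be the largest level at which there is such a cluster. By Step 1 it meets $S'$. Let $a$ be a root whose index lies in this intersection, and let $n(s)$ be the size of its cluster of level $s$. The expression defining $H_a(w_0)$ takes at $s_0$ the value
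$$w_0(\xi_0)+p\rho+\int_\rho^{s_0}(n(s)-m)\,ds .$$
The number of pairs $\{i,i+m\}$ contained in a cluster of level $s$ is $n(s)-m$ for $s\le s_0$, and zero for $s>s_0$. The displayed value is thus $w_0(\xi)$, as required. We have also seen that the maximum defining $\psi(w_0)$ is always attained at some $a$ with $w_0(a-y_0)\ge2\rho$.

\step{Step 3: $\fM$ is a multiplier module.}
We have $|H_a(w)|\le(n+m)lw(h)$. With $\Lambda=2(n+m)l$, the last observation of Step 2 gives
$$\psi(w)=\max_a\bigl(H_a(w)-\Lambda\max\{0,2\rho-w(a-y_0)\}\bigr),$$
where now $a$ runs over all of $y_0,r_1,\ldots,r_n$. The maximum defining $H_a$ is attained at an endpoint or at one of the numbers $w(a-r_i)$. So $\psi$ is obtained from finitely many functions $w\mapsto w(f)$ by sums, differences, minima and maxima.

Let $W'$ be the normalization of $W$ in $L$. It follows that on the normalized blowup $U\to W'$ of a suitable $\operatorname{Gal}(L/K)$-invariant ideal there is a Cartier divisor $\Psi$ with $\psi(w)=w(\Psi)$ for all $w\in\mathcal V$. We can assume that each $(r_i-y_0)/h^k$ defines a morphism $U\to\mathbb P^1$.

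Let $\Gamma$ be an irreducible curve in a closed fiber of $U\to W'$. Apply Step 2 to a valuation $w_0$ centered at its generic point. Here $w_0(h)>0$ if $h(0)=0$. (If $h(0)\ne0$, then $\psi=0$ and there is nothing to prove.) For $i\notin S$ the function $(r_i-y_0)/h^k$ is identically $\infty$ on $\Gamma$. Hence \eqref{upper} applies to every $w$ centered at a point of $\Gamma$. As $U$ is normal, $\xi$ is a section of $\Oh_U(-\Psi)$ near $\Gamma$. It is a generator at the generic point of $\Gamma$, because $w_0(\xi)=w_0(\Psi)$. Therefore $-\Psi\cdot\Gamma\ge0$.

Let $Z$ be the effective divisor defined on $U$ by the ideal blown up. Then $-Z$ is ample, and so is $-(j\Psi+Z)$ for every $j>0$. A multiple of the latter is generated by a finite set $\ff'=\{f_i\}\subset L^\times$, and $w\mapsto w(\ff')$ is Galois invariant. Let $\ff\subset K^\times$ consist of the nonzero coefficients of the norm of $\sum t_if_i$, where the $t_i$ are indeterminates. By Gauss's lemma $w(\ff)=[L:K]w(\ff')$. Thus $c\,w(\ff)=w(\Psi+Z/j)/m$ for some $c>0$ and all $w\in\mathcal V$. For large $j$, (2.3) gives $\fM=\adj_W(\ff^c)$.

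\step{Step 4: comparison with $J$.}
Let $F\in h^k\Oh$ and $f=F(x,y_0)$. Suppose that a valuation $v$ of $L(y)$ extends $w\in\mathcal V$, and that $v(y-y_0)\ge\rho>0$. By \eqref{apart},
\begin{equation}\label{error}
v(F-f)\ge\rho+v(y-y_0)\ge v(g).
\end{equation}

Any $f\in J/(g)$ lifts to some $F\in J\cap h^N\Oh$. If $w(h)=0$, then $A_{f\,dx}(w)>0=\psi(w)$. Otherwise choose $v=[w,a,s]$ attaining $\psi(w)$. Both $F$ and $g$ satisfy \eqref{member}. By \eqref{error} so does $f$. In view of (2.2), this says that $A_{f\,dx}(w)>\psi(w)/m$. Hence $f\,dx\in\fM$.

Conversely, suppose first that $f\,dx\in\fM$, where $f=F(x,y_0)$ and $F\in h^{dk}\Oh$. We check \eqref{member} for each defining valuation $v$. Since $g\in J$, we can assume that $v(g)>v(F)\ge dkv(h)$. Extend $v$ to $L(y)$. At most $d$ of the numbers $v(y-y_j)$ are positive, so one of them is at least $kv(h)$. After conjugating the extension, we can assume that it is $v(y-y_0)$. The restriction $w$ of $v$ to $L$ then belongs to $\mathcal V$. Choose $a\in\{y_0,r_1,\ldots,r_n\}$ with $s=v(y-a)$ maximal. Then $\rho\le s\le lw(h)$, $w(a-y_0)\ge\rho$ and $v(\Phi)=[w,a,s](\Phi)$. By (2.2),
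$$v(\Phi)/m-A_{dx\wedge dy}(v)\le\psi(w)/m-A_{dx}(w)<w(f).$$
So $f$ and $g$ satisfy \eqref{member}, and by \eqref{error} so does $F$. Thus $F\in J$.

Finally, let $f\,dx\in\fM$ be arbitrary, and write $\bar\Oh=\Oh/(g)$. Outside $h=0$, the scheme $\Spec\bar\Oh$ is regular, $dx$ generates its canonical sheaf, and $\psi=0$. So $f\in\bar\Oh[1/h]$. Take the least $j\ge0$ with $h^jf\in h^{dk}\bar\Oh$. By the case just treated, $h^jf\in J\bar\Oh\subset h^N\bar\Oh$. Since $N>dk$, minimality forces $j=0$.
\end{proof}

Condition (3) concerns the presentation of $J$, over which we have no control. We will force it by adding one variable and using many copies of the hypersurface.

\begin{theorem}\label{transfer}
Let $B$ be a normal projective variety of dimension $e\ge1$, let $o\in B$, and let $\fa$ be a nonzero coherent sheaf of forms on $B$. There is a weighted homogeneous ideal $J\subset R=\C[x_0,\ldots,x_e,y]$ with the following properties:
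\begin{enumerate}
\item[$(1)$] If $\fa$ is a multiplier module on $B$, then $J$ is a multiplier ideal;
\item[$(2)$] If the localization of $J$ at the origin is a multiplier ideal, then $\fa_o$ is a multiplier module on $\Spec\Oh_{B,o}$.
\end{enumerate}
If $(B,o,\fa)$ is defined over $\Q$, then such a $J$, defined over $\Q$, can be computed.
\end{theorem}

\begin{proof}
Choose a finite morphism $\pi\colon B\to\mathbb P^e$ with $\pi(o)=(1:0:\cdots:0)$, and let $d$ be its degree. The ring $T=\bigoplus_{i\ge0}H^0(B,\pi^*\Oh(i))$ is normal and finite over $\C[x_0,\ldots,x_e]$. Let $y'\in T$ be a homogeneous generator of the field extension. Choose a nonzero homogeneous $h\in\C[x_0,\ldots,x_e]$ which vanishes at $\pi(o)$, is divisible by the discriminant of $y'$, and is such that $\fa=\omega_B$ outside $h=0$. Put $y_0=h^2y'$. Let $b$ be its degree and $G_0\in R$ its minimal polynomial. Give the $x_i$ weight one and $y$ weight $b$. The sum of the weights is $\alpha=e+1+b$, and $\deg G_0=bd$. Set $g=G_0(1,x_1,\ldots,x_e,y)$.

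Regard $\fM=\bigoplus_{i>0}H^0(B,\fa\otimes\pi^*\Oh(i))$ as a module of forms on $\Spec T$ by means of $\eta\otimes x_0^i\mapsto x_0^{i-1}dx_0\wedge\eta$. Let $\theta$ be the residue form of $G_0$. We have $\omega_T\subset(R/(G_0))\theta$, and both modules agree with $\fM$ outside $h=0$. Fix $N_0$ with $h^{N_0}\fM\subset\omega_T$.

Let $\Gamma\subset\C^{e+1}$ be the image of $\{1,\ldots,2\alpha+2\}^{e+1}$ under a general linear automorphism, so that $g(p-p')\ne0$ for distinct $p,p'\in\Gamma$. Put $\delta=bd\cdot\#\Gamma$, fix
$$N\ge\max\{bd+\alpha\delta,\ 8d^2(d+1)\},$$
and set $J_0=\{F\in R\mid F\theta\in h^{N+N_0}\fM\}$. Then $G_0\in J_0\subset(G_0,h^N)$ and $h\in\sqrt{J_0}$. Translation by $p\in\Gamma$ on the hyperplane $x_0=1$ extends to a graded automorphism of $R$. We indicate the translates by the subscript $p$, and define
$$G=\prod_{p\in\Gamma}G_p,\qquad J=\sum_{p\in\Gamma}(G/G_p)J_p .$$
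All of this is effective over $\Q$.

\smallskip\noindent
(1) Let $\fa=\adj_B(\ff^{1/m})$. The total space of the pullback of $\Oh(-1)$ to a log resolution of $\ff$ on $B$ is a log resolution of $\ff$ on $\Spec T$. Computing on it gives $\fM=\adj_{\Spec T}(\ff^{1/m})$. So $h^{N+N_0}\fM$ is the multiplier module of the functions $h^{(N+N_0)m}\ff$. They are regular by (2.3), since this module lies in $\omega_T$. The residue form of $G$ identifies $J/(G)$ with the direct sum of the translates of $h^{N+N_0}\fM$. Now apply Lemma~\ref{lift}.

\smallskip\noindent
(2) Let $\Phi\in R$ be such that $J=\adj(\Phi^{1/m})$ on a Zariski neighborhood of the origin, and let $\beta$ be its weighted order. Since $G\in J$, we have $\beta<m(\delta+\alpha)$. Write
$$\Phi(t,tx_1,\ldots,tx_e,t^by)=t^\beta\Phi_t(x,y).$$
Let $a_p$ be the exponent of $g_p$ in $\Phi_0$, and put $s=N-bd$. Consider the monomial valuation at the generic point of $\{t=g_p=0\}$ with $v(t)=1$ and $v(g_p)=s$. It has $v(G)=\delta+s$. Every summand of $J$ lies in an ideal $(G,(G/G_{p'})h_{p'}^N)$, so $v(J)\ge\delta+s$. By (2.4)(b),
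$$m(\delta+s)\le v(\Phi)\le\beta+a_ps .$$
Hence $a_p>m(1-\alpha/s)\ge m(1-1/\delta)$. Now $\Phi_0$ has weighted degree at most $\beta$, and each $g_p$ has weighted degree $bd$. It follows that
$$\Phi_0=r\prod_{p\in\Gamma}g_p^{\min\{a_p,m\}}\quad\text{with}\quad\deg r<m(\alpha+1).$$
By (2.5), $r$ has multiplicity less than $m/2$ at some $p\in\Gamma$. The coefficient of $y^{d-i}$ in $g$ is divisible by $h^{2i}$, so $g_p$ has multiplicity $d$ at $p$. The other $g_{p'}$ do not vanish there. Thus $\Phi_0$, and therefore $\Phi_t$ for general $t$, has multiplicity less than $(d+\frac12)m$ at $p$.

The orbit of $(1,p)$ under the grading has the origin in its closure. By (2.4)(c) and the homogeneity of $J$, for general $t$ the ideal $\adj(\Phi_t^{1/m})$ therefore agrees near $p$ with $J|_{x_0=1}$, that is, with $J_p|_{x_0=1}$. Translate $p$ to the origin, set $x_0=1$, and call this ideal $J'\subset\Oh$. As $g(0,y)=y^d$, the normalization $W$ of $\Spec\Oh/(g)$ is the semilocalization of $B$ at $\pi^{-1}(\pi(o))$. Moreover, $J'/(g)$ is $h^N$ times an $\Oh_W$-module contained in $\Oh/(g)$, and $(J'/(g))\,dx$ is $\fa|_W$ times a rational function.

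Change coordinates to $x'=x-\lambda y$ and $y$, with $\lambda\in\C^e$ general. Up to scalars, $g$ and $\Phi_t$ become monic in $y$, and their orders on the new $y$-axis are their multiplicities. Write $\partial_i=\partial/\partial x_i$. On $W$ the new $y$-derivative of $g$ is
$$g_y+\sum\lambda_i\,\partial_i g=g_y\cdot\Bigl(1-\sum\lambda_i\,\partial_iy_0\Bigr).$$
Because $h$ is divisible by the discriminant of $y'$, the functions $h\,\partial_iy'$ are regular on $W$, and $g_y$ divides $h^{2d-1}$ there. In particular $\partial_iy_0\in h\Oh_W$, so the last factor is a unit. Also $h(x')=h(x-\lambda h^2y')$ is $h$ times a unit of $\Oh_W$. The hypotheses of Lemma~\ref{descent} thus hold in the new coordinates, with $h(x')$ and $k=2d$. A multiple of a multiplier module by a nonzero rational function is again one. So $\fa|_W$ is a multiplier module, and we localize at $o$.
\end{proof}

Combining this with the examples of the next section gives our main result.

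\begin{theorem}\label{main}
Let $n\ge11$. Given generators with rational coefficients for a complete ideal $J\subset\C[x_1,\ldots,x_n]$, neither of the following can be decided by an algorithm:
\begin{enumerate}
\item[$(1)$] whether $J$ is a multiplier ideal;
\item[$(2)$] whether the localization of $J$ at the origin is a multiplier ideal.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P$ be a polynomial with integer coefficients. Apply Theorem~\ref{transfer} to the triples of Theorem~\ref{examples} below. We get a finite list of ideals in eleven variables, and we discard those which are not complete. If $P$ has a zero in integers $\ge4$, then some ideal in the list is a multiplier ideal. If some ideal in the list is a multiplier ideal at the origin, then $P$ has such a zero. Both statements remain true after adjoining variables, the second by (2.4)(c). An algorithm for (1) or (2) would therefore contradict (2.6).
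\end{proof}

\begin{corollary}\label{tests}
For $n\ge11$, the complete ideals defined over $\Q$ which are not multiplier ideals at the origin do not form a recursively enumerable set. In particular, for any effective sequence of decidable necessary conditions, some complete ideal satisfies all of them and is not a multiplier ideal at the origin.
\end{corollary}

\begin{proof}
Otherwise we could search at the same time for a zero of $P$, and for all the ideals attached to $P$ in an enumeration of this set. Exactly one of the searches would end.
\end{proof}

\section{Examples}

It remains to construct the singularities used in Theorem~\ref{main}. We start with a classical surface (see \cite{N}).

Let $S$ be the blowup of $\mathbb P^2$ at the nine base points of the pencil of cubics through eight general rational points. All fibers of the elliptic fibration on $S$ are integral. Let $F=-K_S$ be a fiber, and let $C_0,C_1$ be two of the exceptional curves. Put $H=C_0+2F$, which is ample, and $E=C_0-C_1+F$.

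Let $M\cong\Z^7$ be the lattice of affine functions with integer coefficients on $\R^6=\R^4\times\R^2$. We identify $\R^6$ with the affine hyperplane in $M_\R^*$ on which the constant function $1$ has value one. Let $x,y$ be the coordinates of $\R^2$. If $u\in M$ restricts to $u_0+u_5x+u_6y$ on $\{0\}\times\R^2$, set
$$L_u=u_0H+u_5E+u_6F .$$
Finally, put $\lambda_n=1-nx+(n^2-2)y$ and
$$\Delta=\{(x,y)\mid\lambda_n(x,y)\ge0\text{ for all }n\in\Z\}.$$
This is a compact convex subset of $[-1,1]\times[0,\frac12]$.

\begin{lemma}\label{surface}
If $H^0(S,L_u)\ne0$, then $u\ge0$ on $\{0\}\times\Delta$. If $u>0$ on $\{0\}\times\Delta$, then $H^0(S,L_{ju})\ne0$ for some $j>0$.
\end{lemma}

\begin{proof}
Put $C_n=L_{\lambda_n}=C_0-nE+n^2F$. We have $C_n\cdot F=1$ and $C_n\cdot C_j=(n-j)^2-1$. By Riemann--Roch, $C_n$ is equivalent to an effective divisor. This divisor consists of a section and $i\ge0$ fibers, and its square is $2i-1$. So $C_n$ is the class of a section. The divisor $C_n+C_{n+1}+F$ is then nef, since it is nonnegative on its components.

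Write $L_u=\alpha C_0-\beta E+\gamma F$. If this class is effective, intersecting with $F$ and with $C_n+C_{n+1}+F$ gives
$$\alpha\ge0,\qquad\gamma-(2n+1)\beta+n(n+1)\alpha\ge0\quad(n\in\Z).$$
These inequalities define the closed convex cone spanned by the vectors $(1,n,n^2)$, which correspond to the $\lambda_n$. This proves the first statement. The dual of this cone is the cone over $\Delta$. So if $u>0$ on $\{0\}\times\Delta$, then $L_u$ is an interior point, and hence a nonnegative rational combination of the $C_n$.
\end{proof}

By a {\it configuration\/} we mean a finite collection of nonempty rational polytopes in $\R^6$, divided into {\it targets\/} and {\it obstacles}, with at least one obstacle. It is {\it solvable\/} if some compact convex set contains $\{0\}\times\Delta$, meets every target and misses every obstacle.

\begin{lemma}\label{convex}
From $P\in\Z[t_1,\ldots,t_r]$ one can compute a configuration which is solvable if and only if $P$ has a zero in integers $\ge4$.
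\end{lemma}

\begin{proof}
Take unknowns $a_i,b_i\in(0,\frac12)$, and put $t_i=a_i/(2b_i)$ and $\theta_i=t_i^2+2-1/b_i$. Then $\lambda_n(a_i,b_i)=b_i((n-t_i)^2-\theta_i)$. Choose a polynomial $P_1$ with $P_1(t)\ge\sum_j|\partial_jP(t')|$ whenever $\max_j|t_j'-t_j|\le1$. Consider the system
$$(a_i,b_i)\notin\Delta,\quad t_i>\tfrac72,\quad\theta_i<\tfrac14,\quad\theta_iP_1(t)^2<\tfrac14,\quad P(t)^2<\tfrac14 .$$
A solution gives integers $n_i\ge4$ with $(n_i-t_i)^2<\theta_i$. The mean value theorem yields $|P(n)|<1$, so $P(n)=0$. Conversely, a zero $n$ gives a solution with $t=n$ and small $\theta_i>0$.

After clearing denominators, moving terms, adding a constant and scaling, each inequality reads $P'<P''$, where both sides are built from the unknowns and from rational constants in $(0,1)$ by products and by averages of two terms. Introduce new unknowns which bound the intermediate results in $P'$ strictly from above, and those in $P''$ strictly from below. The two operations are continuous and increasing. We thus get an equivalent system, in unknowns ranging over $(0,1)$, whose relations have the forms
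\begin{equation}\label{basic}
a\gtrless\text{const},\qquad a\gtrless\tfrac12(b+c),\qquad a\gtrless bc,\qquad(a,b)\in(0,\tfrac12)^2\setminus\Delta .
\end{equation}

Next consider unknown points $z_1,\ldots,z_k$, where $z_j$ ranges over a prescribed rational polytope $T_j\subset[-1,1]^2$. We allow three kinds of conditions:
\begin{enumerate}
\item[(i)] $\ell(z_i+z_j)>c$, for a rational linear form $\ell$ and $c\in\Q$, possibly with $i=j$;
\item[(ii)] for $z_i$ above and $z_j$ below the $x$-axis, the segment $[z_i,z_j]$ crosses this axis strictly on a prescribed side of the origin;
\item[(iii)] $-z_i\notin\Delta$.
\end{enumerate}
With an extra point $z$ we can also impose $\ell(z_i)>\ell(z_j)$, in the form $\ell(z_i+z)>0>\ell(z_j+z)$. Represent an unknown $a$ by the point $(a,a)$. For any other point $(x,y)$, we can then require each of $x$, $y$ and $\frac12(x+y)$ to be greater or smaller than $a$ or $-a$.

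These conditions express \eqref{basic}. Comparison with a constant is a case of (i). The relation $a>\frac12(b+c)$ means that some point has $x>b$, $y>c$ and $\frac12(x+y)<a$. The relation $a>bc$ means that there are points $(x,y)$ and $(-s,-1)$, with $y>0$ and $s\ge0$, such that
$$x<a,\qquad y>b,\qquad s>c,\qquad x>sy .$$
The last inequality is a condition (ii). For the opposite relations, reverse these three, respectively four, inequalities. On $[0,\frac12]^2$ the function $\lambda_n$ can be negative only for $n\ge2$, and then it decreases in $x$ and increases in $y$. So for $a,b<\frac12$ the last relation in \eqref{basic} means that some $(x,y)\in[0,\frac12]^2\setminus\Delta$ has $x<a$ and $y>b$. This is expressed by (i) and (iii) for the point $(-x,-y)$.

Finally, put $p_j=(j,j^2,j^3,j^4)$ for $0\le j\le k$. Any two of these points span an edge of their convex hull, which is a cyclic polytope. The targets are $\{p_j\}\times T_j$ for $j\ge1$. To conditions (i), (ii) and (iii) we attach, respectively, the obstacles
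$$\{\tfrac12(p_i+p_j)\}\times\{2\ell\le c\},\qquad[p_i,p_j]\times X,\qquad\{(\tfrac12p_i,0)\},$$
where $X$ is the forbidden closed half of the $x$-axis. We intersect them with $\R^4\times[-1,1]^2$ and omit the empty ones. A convex set solving the configuration contains points $(p_j,z_j)$ of the targets, and these satisfy the conditions. Conversely, if the $z_j$ satisfy the conditions, take the convex hull of $\{0\}\times\Delta$ and the points $(p_j,z_j)$. Its part over an edge $[p_i,p_j]$ is the convex hull of its parts over the two endpoints. Hence it misses the obstacles.
\end{proof}

We now turn configurations into singularities. The convex set will be the locus where the support function of a Newton polytope is nonnegative.

\begin{theorem}\label{examples}
From a polynomial $P$ with integer coefficients one can compute a finite list of triples $(B,o,\fa)$ as in Theorem~\ref{transfer}, defined over $\Q$ and with $\dim B=9$, such that:
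\begin{enumerate}
\item[$(1)$] If $P$ has a zero in integers $\ge4$, then some $\fa$ in the list is a multiplier module on $B$;
\item[$(2)$] If some stalk $\fa_o$ in the list is a multiplier module, then $P$ has a zero in integers $\ge4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the configuration of Lemma~\ref{convex}. Choose finitely many $u\in M$, including $1$ and spanning $M_\R$, such that all its polytopes are unions of closed cells of the arrangement of the hyperplanes $u=0$. Replace each obstacle by all of its cells, and each target by one of its cells in all possible ways. The original configuration is solvable if and only if one of the new ones is. So we fix a new one, and prove the theorem with its solvability in place of the existence of a zero.

\step{Step 1: a polytope.}
Let $Q\subset M_\R$ be the sum of the segments $[0,u]$, and write $w(Q)=\min_{q\in Q}\langle w,q\rangle$ for $w\in M_\R^*$. The normal fan of $Q$ is given by the arrangement. After dilating $Q$, we can therefore choose for each target or obstacle $\tau$ a point $q_\tau\in Q\cap M$ such that the nonnegative function
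$$\gamma_\tau(w)=\langle w,q_\tau\rangle-w(Q)$$
vanishes exactly on the cone over $\tau$. Fix a positive integer $\rho$ such that the interior of $\Xi=[-\rho,\rho]^6$ contains $\{0\}\times\Delta$ and all the $\tau$, and such that $H+xE+yF$ is ample for $|x|+|y|\le1/\rho$.

If $w$ is outside the cone over $\tau$, then $\langle w,q\rangle<\langle w,q_\tau\rangle$ for some rational interior point $q$ of $Q$. By compactness, finitely many $q$ serve for all unit vectors outside the cone over the interior of $\Xi$. After a further dilation of $Q$ and the $q_\tau$, the following holds:

\smallskip\noindent
$(*)$ {\it If $\langle w,q_\tau\rangle<\langle w,q\rangle$ for all interior lattice points $q$ of $Q$, then $w$ is a positive multiple of a point of $\Xi$.}

\step{Step 2: a field and some forms.}
Let $U\to S$ be the torus bundle $\Spec_S\bigoplus_{u\in M}\Oh_S(L_u)\chi^u$. It has dimension nine. Let $V\supset U$ be the toric bundle given by a smooth projective refinement of the normal fan of $Q$, and put $D=V\setminus U$. A nonzero $w\in M_\Q^*$ defines the monomial valuation
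$$w\Bigl(\sum s_u\chi^u\Bigr)=\min_{s_u\ne0}\langle w,u\rangle\qquad(s_u\in\C(S)).$$
These are exactly the valuations with $A_{V,D}=0$. An arbitrary valuation $v$ of $\C(U)$ has a {\it weight\/} $w\in M_\Q^*$, defined by $\langle w,u\rangle=v(e_u\chi^u)$, where $e_u$ generates $\Oh_S(L_u)$ at the center of $v$ on $S$. We have $v\ge w$ on $\Gamma(U,\Oh_U)$.

Choose a multiple $H'$ of $H$ such that $L_u+2H'$ and $K_S+L_q+H'$ are very ample for all $u\in2Q\cap M$ and $q\in Q\cap M$. Let
$$\Theta=\sum_{u\in2Q\cap M}r_u\chi^u,\qquad r_u\in H^0(S,L_u+2H')\subset\C(S),$$
have general coefficients. It defines a general member $Z$ of a base point free system on $V$. So $D+Z$ has simple normal crossings, and $v(Z)\le A_{V,D}(v)$ for all $v$. Put $K=\C(U)(\sqrt\Theta)$. No $r_u$ is a square in $\C(S)$, since it defines a nonzero reduced divisor in $|L_u+2H'|$ and, at a vertex $u$ of $2Q$, the divisor $L_u+2H'$ is even; only these vertex coefficients are needed. Every initial form of $\Theta$ contains such a vertex term, and so is not a square. Hence each monomial valuation has a unique extension to $K$, which is unramified. We denote it by the same letter.

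For $q\in Q\cap M$ and a nonzero $2$-form $s\in H^0(S,K_S+L_q+H')$ set
$$\eta_{q,s}=\frac{\chi^q}{\sqrt\Theta}\;s\wedge\frac{d\chi_1}{\chi_1}\wedge\cdots\wedge\frac{d\chi_7}{\chi_7},$$
where the $\chi_i$ correspond to a basis of $M$. Let $Z_s$ be the zero divisor of the section $s$. Trivializing the line bundles at the center of a valuation $v$ of $K$, whose restriction has weight $w$, we find
\begin{equation}\label{disc}
A_{\eta_{q,s}}(v)=A_{V,D}(v)-\tfrac12v(Z)+v(Z_s)+\langle w,q\rangle-w(Q).
\end{equation}
For each $\tau$ fix one form $\eta_\tau=\eta_{q_\tau,s}$. Then
\begin{equation}\label{lower}
A_{\eta_\tau}(v)\ge\tfrac12A_{V,D}(v)+\gamma_\tau(w)\ge0,
\end{equation}
and $A_{\eta_\tau}(v)=0$ exactly when $v$ is a monomial valuation in the cone over $\tau$. We call $\eta_{q,s}$ an {\it interior form\/} if $q$ is interior to $Q$. Such forms have $A_{\eta_{q,s}}(v)>0$ for all $v$.

\step{Step 3: the list.}
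Let $\nu$ be a large integer. Its size is specified in Step 5, and depends only on $S$, $Q$ and $\rho$. Let $\Sigma\subset M_\R^*$ be the cone generated by the primitive vectors
$$\bigl(\nu,\ \pm((\rho+1)\nu+1),\ \ldots,\ \pm((\rho+1)\nu+1)\bigr).$$
It contains $\Xi$ in its interior, and $L_u$ is ample for all nonzero $u\in\Sigma^\vee\cap M$. Consider the natural morphism
$$\Spec_S\bigoplus_{u\in\Sigma^\vee\cap M}\Oh_S(L_u)\chi^u\longrightarrow W_0=\Spec\bigoplus_{u\in\Sigma^\vee\cap M}H^0(S,L_u)\chi^u .$$
By ampleness, $W_0$ is a normal affine variety, and the morphism is proper and birational and contracts only the zero section (compare \cite{AH}). So the prime divisors of $W_0$ are those of $U$ and those given by the generators of $\Sigma$. Let $W$ be the normalization of $W_0$ in $K$. The rational points of $\Xi$ are centered at the vertex of $W_0$ and extend uniquely to $K$. Hence a single point $o\in W$ lies over the vertex. Let $B$ be a normal projective compactification of $W$.

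Choose a smooth projective model $Y$ of $K$, dominating $B$ and $V$, on which the reduced preimage $D_Y$ of $D$ has simple normal crossings. For every union $T$ of closed strata of $D_Y$ which is defined over $\Q$, let $\fa_T$ be the direct image on $B$ of $\mathcal I_T\,\omega_Y(D_Y)$. Our list consists of the triples $(B,o,\fa_T)$ for which the stalk at $o$ contains all interior forms, contains $\eta_\tau$ for every obstacle $\tau$, and contains $\eta_\sigma$ for no target $\sigma$.

\step{Step 4: proof of (1).}
Let the compact convex set $\Lambda$ solve the configuration. By separation and compactness, there are finitely many $u_i\in M$, all positive on $\Lambda$, such that $\min_iu_i<0$ on every obstacle. By Lemma~\ref{surface}, after passing to multiples we can choose nonzero $s_i\in H^0(S,L_{u_i})$ defined over $\Q$. Put $\ff=\{s_i\chi^{u_i}\}$. These functions are regular outside $D_Y$.

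Fix a log resolution of $\ff$ over $Y$, and let $\epsilon>0$ be small. By (2.3), $\adj_Y(\ff^\epsilon)$ is defined by the following conditions on the prime divisors $v$ of the resolution:
$$A_\eta(v)\ge0\ \text{ if }v(\ff)<0,\qquad A_\eta(v)>0\ \text{ if }v(\ff)\ge0 .$$
It is therefore contained in $\omega_Y(D_Y)$. On a section of $\omega_Y(D_Y)$ the conditions only require vanishing at the centers of the $v$ with $A_{Y,D_Y}(v)=0$ and $v(\ff)\ge0$. These centers are strata. Hence $\adj_B(\ff^\epsilon)=\fa_T$ for some $T$ defined over $\Q$.

By Step 2, the interior forms and the forms $\eta_\tau$ of the obstacles satisfy the conditions. Each target $\sigma$ contains a rational point $w$ with $w(\ff)>0$. It is centered at $o$ and has $A_{\eta_\sigma}(w)=0$. So $\eta_\sigma$ is not in the stalk, and $\fa_T$ occurs in the list.

\step{Step 5: proof of (2).}
Let $\fa$ occur in the list, and suppose that $\fa_o=\adj(\ff^{1/m})_o$. The constants implied by $O(\cdot)$ below are computable, and do not depend on $\nu$, $m$ or $\ff$.

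The sheaf $\fa|_W$ has at most simple poles along the divisors given by the generators of $\Sigma$, and no other poles. By (2.3), near $o$ the functions in $\ff$ have poles only along these divisors, of order at most $m$. After multiplying $\ff$ by a unit of $\Oh_{W,o}$, we can assume this on all of $W$. The trace and the norm of each $f\in\ff$ are then regular on $U$. Let $\Pi$ be the finite set of points $u/(2m)$ such that $\chi^u$ occurs in one of the norms, and put
$$\varphi(w)=\min_{u\in\Pi}\langle w,u\rangle .$$
Since monomial valuations extend uniquely, $\varphi(w)=w(\ff)/m$ for rational $w\ne0$. We will show that the compact convex set $\Lambda=\{w\in\Xi\mid\varphi(w)\ge0\}$ solves the configuration.

It contains $\{0\}\times\Delta$ by Lemma~\ref{surface}. If it met an obstacle $\tau$, it would do so in a rational point $w$. This is impossible, because $\eta_\tau\in\fa_o$ gives $0=A_{\eta_\tau}(w)>\varphi(w)$.

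Before treating the targets we need an estimate. Let $u\in\Pi$ have constant term $u_0$, and let $|u'|$ be the sum of the absolute values of its other coefficients. The bound on the poles says that $u$ has value at least $-1$ on the generators of $\Sigma$. Hence $u_0\ge(\rho+1)|u'|-1/\nu$, and
$$\langle w,u\rangle\ge|u'|-1/\nu\qquad(w\in\Xi).$$
Consequently, if $\langle w,u\rangle\le O(1/\nu)$ at one point $w\in\Xi$, then $\|u\|=O(1/\nu)$. As $\varphi<0$ on an obstacle, some element of $\Pi$ has norm $O(1/\nu)$. Thus $\varphi\le O(1/\nu)$ on $\Xi$. Applying the same observation again, we get:

\smallskip\noindent
$(**)$ {\it Every $u\in\Pi$ which attains $\varphi(w)$ at some $w\in\Xi$ has norm $O(1/\nu)$. In particular, $\varphi|_\Xi$ has Lipschitz constant $O(1/\nu)$.}

\smallskip
Now let $\sigma$ be a target. Since $\eta_\sigma\notin\fa_o$, some valuation $v$ centered on $\Spec\Oh_{B,o}$ satisfies
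\begin{equation}\label{witness}
A_{\eta_\sigma}(v)\le v(\ff)/m .
\end{equation}
Let $w$ be its weight. For each interior lattice point $q$ of $Q$, choose $s$ with $v(Z_s)=0$. As $\eta_{q,s}\in\fa_o$, we have $A_{\eta_\sigma}(v)<A_{\eta_{q,s}}(v)$. By \eqref{disc}, this gives $\langle w,q_\sigma\rangle<\langle w,q\rangle$. By $(*)$ we can rescale $v$ so that $w\in\Xi$.

Choose $f\in\ff$ with $w(f)=m\varphi(w)$. Let $\bar f$ be its conjugate, and write $f\bar f=\sum s_u\chi^u$. Let $U\cup E_w$ be the partial compactification given by the ray through $w$. The valuation $v$ is centered on $E_w$, and $A_{U\cup E_w,E_w}(v)=A_{V,D}(v)$. After dividing by a local monomial $e_u\chi^u$ of minimal weight, $f\bar f$ restricts on $E_w$ to its $w$-initial form. By $(**)$, all exponents in this initial form have norm $O(m/\nu)$. Up to a monomial, it is thus a polynomial of degree $O(m/\nu)$ in the torus coordinates. Each of its nonzero coefficients $s_u$ has multiplicity $O(m/\nu)$ at every point of $S$, as one sees by intersecting $L_u$ with a fixed very ample divisor. A coefficient of top degree is, up to a scalar, a derivative of order $O(m/\nu)$ of the polynomial. So the initial form has multiplicity $O(m/\nu)$ at every point of $E_w$. We take $\nu$ so large that this bound is at most $m/2$. Then (2.4)(d) gives
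$$v(f\bar f)\le2m\varphi(w)+\tfrac m2A_{V,D}(v).$$
On the other hand, $v\ge w$ on the trace and the norm of $f$, and $w(\bar f)=w(f)$. The quadratic equation of $\bar f$ therefore gives
$$v(\bar f)\ge\min\{w(f+\bar f),\tfrac12w(f\bar f)\}=m\varphi(w).$$
It follows that $v(\ff)/m\le v(f)/m\le\varphi(w)+\frac12A_{V,D}(v)$. Comparing with \eqref{lower} and \eqref{witness}, we obtain
$$\varphi(w)\ge\gamma_\sigma(w).$$

The piecewise linear function $\gamma_\sigma$ vanishes on $\Xi$ exactly along $\sigma$. So $\gamma_\sigma\ge\kappa\operatorname{dist}(\cdot,\sigma)$ on $\Xi$, for a computable $\kappa>0$ which is independent of $\nu$ and serves for all targets. Our second and last requirement on $\nu$ is that the Lipschitz constant in $(**)$ be at most $\kappa$. Then $\varphi\ge0$ at the point of $\sigma$ nearest to $w$. Thus $\Lambda$ meets $\sigma$, and the configuration is solvable.
\end{proof}

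\end{document}
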